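# The exact size of Li–Yorke chaos in nonautonomous Hopf bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez and Obaya gave sufficient conditions for Li–Yorke chaos in almost every fibre of the attractor of a planar nonautonomous Hopf model. We give a necessary and sufficient condition for that model, for every linear part. At the bifurcation point we prove more, and in every dimension: the largest Hausdorff dimension of a scrambled set in almost every fibre equals the almost sure dimension of the fibres minus their Baire-generic dimension. We also characterize fibre chaos for planar projective flows.

## 1. Setting and previous results

Let $(t,\omega)\mapsto\omega t$ be a minimal continuous flow on a compact metric space $\Omega$, and let $m$ be an ergodic invariant probability measure. Unique ergodicity is assumed only where stated. Let $A:\Omega\to M_d(\mathbb R)$ be continuous. Let $k:[0,\infty)\to[0,\infty)$ be convex with zero set $[0,\rho]$, where $\rho>0$. Consider

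$$y'=A(\omega t)\,y-k(|y|)\,y,\qquad y\in\mathbb R^d. \tag{1}$$

Write $\varphi(t,\omega,y)$ for its solutions. Let $U(t,\omega)$ be the principal matrix solution of $y'=A(\omega t)y$, and let $\Sigma_A$ be the Sacker–Sell spectrum.

Since $k(r)\to\infty$, equation (1) has a compact global attractor $\mathcal A\subset\Omega\times\mathbb R^d$. Its fibre $\mathcal A_\omega$ consists of the initial values of the solutions that are defined and bounded on $\mathbb R$. This is standard, and the proof of [NO, Theorem 4.2] works for any $d$.

Two points $x,y$ over $\omega$ are *proximal* if $|\varphi(t,\omega,x)-\varphi(t,\omega,y)|$ has lower limit $0$ as $t\to+\infty$. They are *asymptotic* if it has limit $0$. A *Li–Yorke pair* is proximal and not asymptotic. A set is *scrambled* if any two distinct points of it form a Li–Yorke pair. A skew-product flow is *chaotic in measure* if almost every fibre contains an uncountable scrambled set. This is called "Li–Yorke fiber-chaotic in measure" in [NO].

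The strongest result I know for (1) with $d>1$ is the following.

**Theorem (Núñez–Obaya [NO, Theorem 6.8 and Corollary 6.9]).** *Let $d=2$, let the base be uniquely ergodic, and let $k(r)=(r-\rho)_+^2$ with $\rho\le1$. Assume:*

- *(H1) $\Sigma_A=\{0\}$;*
- *(H2) $\mathcal A$ has positive $m\times\mathrm{Leb}$ measure;*
- *(H3) $\mathcal A_\omega=\{0\}$ for some $\omega$.*

*Then $\mathcal A$ has a compact invariant subset almost all of whose fibres are scrambled and have positive area.*

They also prove that the projective flow of a traceless planar system is chaotic in measure if the spectrum is $\{0\}$, some solution is unbounded, and there is an absolutely continuous invariant probability measure [NO, Theorem 3.4]. They announce a sequel showing that chaos can occur for certain other spectra. I am not aware that it has appeared.

Chaos in measure is also known for scalar equations [CLO] and scalar parabolic equations [CLOS, LOS]. Campos, Núñez and Obaya [CNO] treat nonhomogeneous scalar equations without unique ergodicity. They show that the times of approach and the times of separation both have positive density. In these works the critical dynamics is governed by a one-dimensional cocycle, and the chaotic attractor has a one-point fibre.

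## 2. New results

Define

$$N_\omega(y)=\sup_{t\in\mathbb R}|U(t,\omega)y|,\qquad E_\omega=\{N_\omega<\infty\},\qquad K_\omega=\{N_\omega\le\rho\}.$$

Then $N_\omega$ is a norm on the subspace $E_\omega$, the set $K_\omega$ is a convex body in $E_\omega$, and $U(t,\omega)K_\omega=K_{\omega t}$. Solutions of (1) starting in $K_\omega$ solve the linear equation, so $K_\omega\subset\mathcal A_\omega$.

The set $\mathcal K=\{(\omega,y):y\in K_\omega\}$ is compact. Hence $\omega\mapsto K_\omega$ is upper semicontinuous, and $\dim E_\omega$ is an invariant Borel function. Put

$$p=\text{the almost sure value of }\dim E_\omega,\qquad q=\min_{\omega\in\Omega}\dim E_\omega .$$

Lyapunov exponents always refer to $m$. Let $V_\omega$ be the sum of the Oseledets spaces with exponent $\le0$. Let $u$ be the number of positive exponents, counted with multiplicity.

**Theorem A (dimension formula).** *For every $d$ and every $A$, the following hold for almost every $\omega$.*

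*(a) $\mathcal A_\omega\cap V_\omega=K_\omega$. For all $x,y\in K_\omega$,*
$$\limsup_{t\to+\infty}|\varphi(t,\omega,x)-\varphi(t,\omega,y)|=N_\omega(x-y)\ge|x-y|.$$

*(b) There is a splitting $E_\omega=W\oplus D$, with $\dim W=p-q$ and $\dim D=q$, such that every slice $K_\omega\cap(x+W)$ is scrambled. Every scrambled subset of $K_\omega$ is the graph of a Lipschitz map from a subset of $W$ to $D$.*

*(c) For every Li–Yorke pair in $K_\omega$ and every $\varepsilon>0$, the set of times $t\ge0$ at which the two solutions are $\varepsilon$-close has positive lower density. Its upper density tends to $0$ as $\varepsilon\to0$.*

*(d) Suppose that the positive exponents, if there are any, are simple. Then*
$$\max\{\dim_H S:\ S\subset\mathcal A_\omega\text{ is scrambled}\}=p-q .$$
*If $p=q$, scrambled subsets of $\mathcal A_\omega$ have at most $2u+1$ points. In particular, $\mathcal A$ is chaotic in measure if and only if $p>q$.*

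By (c), the time averages of the distance between two such solutions have positive lower limit. So the chaos in $K_\omega$ is never mean Li–Yorke chaos.

**Corollary B (the bifurcation point).** *Suppose that there is no positive exponent, as under (H1). Then $\mathcal A_\omega=K_\omega$ both almost everywhere and on a residual set. The dimension of $\mathcal A_\omega$ is $p$ almost everywhere and $q$ on a residual set. Moreover:*

1. *Almost every entire fibre $\mathcal A_\omega$ is scrambled if and only if (H3) holds.*
2. *Under (H2), $\mathcal A$ is chaotic in measure if and only if some system $y'=A(\omega t)y$ has an unbounded solution.*
3. *For $\omega$ in a residual set, $\mathcal A_\omega$ contains no Li–Yorke pair.*

Under (H1)–(H3), this recovers the Núñez–Obaya theorem in every dimension, with the whole attractor as the invariant set.

For $d=2$, Theorem A(d) omits only the case of a double positive exponent. To treat it, put
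$$G(t,\omega)=U(t,\omega)/\sqrt{\det U(t,\omega)}\in SL(2,\mathbb R).$$
Say that $G$ *oscillates* if, for almost every $\omega$,
$$\liminf_{t\to+\infty}\|G(t,\omega)\|<\infty=\limsup_{t\to+\infty}\|G(t,\omega)\|.$$

**Theorem C (classification of the planar model).** *Let $d=2$ and let the base be uniquely ergodic. Then $\mathcal A$ is chaotic in measure if and only if one of the following holds:*

- *(I) $p>q$;*
- *(II) $\Sigma_A=\{\gamma\}$ with $\gamma>0$, and $G$ oscillates.*

*In these cases almost every fibre contains a scrambled arc. Otherwise almost every fibre contains no scrambled set with more than five points.*

**Theorem D (projective flows).** *Let $d=2$. The flow induced by $U$ on $\Omega\times\mathbb P^1$ is chaotic in measure if and only if $G$ oscillates. In that case, in almost every fibre the complement of one point is scrambled. Otherwise almost every fibre contains no scrambled set with more than two points.*

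Section 7 shows that none of (H1)–(H3) is necessary for chaos, and that Theorem D strictly extends [NO, Theorem 3.4]. When there is a multiple positive exponent and Theorem C does not apply, we obtain the sufficient condition $p>q$ but claim no classification.

## 3. Two lemmas on bounded solutions

The first lemma is topological. The minimal dimension $q$ and its relation to separation from zero belong to Favard theory; see Campos and Tarallo [CT]. We prove the form that we need.

By Fort's theorem [Fo], an upper semicontinuous map from $\Omega$ to the nonempty compact subsets of $\mathbb R^d$ is continuous, for the Hausdorff metric $d_H$, at a residual set of points. Let $\Omega_*$ be the set of continuity points of $\omega\mapsto K_\omega$.

**Lemma 1.** *We have $\dim E_\omega=q$ on $\Omega_*$. For every $\omega\in\Omega$ there are a splitting $E_\omega=W\oplus D$ with $\dim D=q$, a sequence $t_n\to+\infty$, and $c>0$ such that*
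$$U(t_n,\omega)w\to0\quad(w\in W),\qquad |U(t,\omega)z|\ge c|z|\quad(z\in D,\ t\in\mathbb R).$$

*Proof.* For each $\omega$, the family $\{U(t,\omega)|_{E_\omega}\}_{t\in\mathbb R}$ is bounded. Fix $\omega_*\in\Omega_*$ and $\omega\in\Omega$.

*Step 1: the space $W$.* By minimality, choose $t_n\to+\infty$ with $\omega t_n\to\omega_*$. After passing to a subsequence, $U(t_n,\omega)|_{E_\omega}$ converges to a linear map $L$. Since
$$U(t_n,\omega)K_\omega=K_{\omega t_n}\to K_{\omega_*},$$
we get $LK_\omega=K_{\omega_*}$. Thus $L$ maps $E_\omega$ onto $E_{\omega_*}$. As $\omega$ is arbitrary, $\dim E_{\omega_*}=q$. Put $W=\ker L$, which has codimension $q$ in $E_\omega$. If $q=0$ we are done, so let $q\ge1$.

*Step 2: separation at $\omega_*$.* We claim that, for some $c_*>0$,
$$|U(t,\omega_*)y|\ge c_*|y|\qquad(y\in E_{\omega_*},\ t\in\mathbb R).$$
Choose $\varepsilon>0$ such that $K_{\omega_*}$ contains the closed Euclidean ball of radius $2\varepsilon$ in $E_{\omega_*}$. Choose an open neighbourhood $O$ of $\omega_*$ on which $d_H(K_{\omega'},K_{\omega_*})<\varepsilon$. By minimality and compactness, there is $T$ such that every orbit segment of length $T$ meets $O$.

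If the claim fails, then $U(s_n,\omega_*)y_n\to0$ for some times $s_n$ and unit vectors $y_n\in E_{\omega_*}$. Increasing each $s_n$ by at most $T$ preserves this, so we may assume $\omega_*s_n\in O$. A subsequential limit $P$ of $U(s_n,\omega_*)|_{E_{\omega_*}}$ has rank less than $q$ and satisfies $d_H(PK_{\omega_*},K_{\omega_*})\le\varepsilon$. But $E_{\omega_*}$ contains a vector of length $2\varepsilon$ orthogonal to the range of $P$. This vector lies in $K_{\omega_*}$, a contradiction.

*Step 3: the space $D$.* Choose $\tau_n$ such that $\omega_*\tau_n\to\omega$ and $U(\tau_n,\omega_*)|_{E_{\omega_*}}$ converges to a map $M$. For $y\in E_{\omega_*}$ and $t\in\mathbb R$,
$$|U(t,\omega)My|=\lim_n|U(t+\tau_n,\omega_*)y|\in[c_*|y|,\,N_{\omega_*}(y)].$$
So $D=ME_{\omega_*}$ is a $q$-dimensional subspace of $E_\omega$. It satisfies the required bound with $c=c_*/\|M\|$. The bound gives $W\cap D=\{0\}$, and hence $E_\omega=W\oplus D$. ∎

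We use the two-sided Oseledets theorem in the following form [Ar, Chapter 3]. On an invariant Borel set of full measure, $\mathbb R^d$ splits measurably into invariant subspaces, one for each exponent $\lambda$. On the unit sphere of each subspace, $t^{-1}\log|U(t,\omega)y|\to\lambda$ uniformly as $t\to\pm\infty$.

Let $Z_\omega$ be the subspace with exponent $0$, or $\{0\}$ if there is none. A nonzero component with positive exponent makes a solution unbounded in forward time. One with negative exponent makes it unbounded in backward time. Hence $E_\omega\subset Z_\omega$.

The next lemma is a higher-dimensional counterpart of the scalar statement [NO, Proposition 6.3].

**Lemma 2.** *For almost every $\omega$ and every $y\in Z_\omega$,*
$$\limsup_{t\to-\infty}|U(t,\omega)y|=N_\omega(y)=\limsup_{t\to+\infty}|U(t,\omega)y|\quad\text{in }[0,\infty].$$

*Proof.* Put $\nu_\omega(y)=\sup_{t\le0}|U(t,\omega)y|$, and let
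$$F_\omega=\{y\in Z_\omega:\nu_\omega(y)<\infty\},\qquad B_\omega=\{y\in Z_\omega:\nu_\omega(y)\le1\}.$$
The first equality is trivial for $y=0$ and for $y\in Z_\omega\setminus F_\omega$.

The spaces $F_\omega$ are invariant, and $B_\omega$ is a convex body in $F_\omega$. The map $\omega\mapsto B_\omega$ is Borel, since it is the intersection of $Z_\omega$ with an upper semicontinuous compact-valued map. So $\dim F_\omega$ is almost everywhere equal to a constant $j$, and we may assume $j\ge1$.

Let $v(\omega)\in(0,\infty)$ be the $j$-dimensional volume of $B_\omega$. Let $J(t,\omega)>0$ be the factor by which $U(t,\omega)|_{F_\omega}$ multiplies volume. The quantity
$$\nu_{\omega t}(U(t,\omega)y)=\sup_{s\le t}|U(s,\omega)y| \tag{2}$$
is nondecreasing in $t$. Therefore $U(1,\omega)B_\omega\supset B_{\omega\cdot1}$, and
$$\delta(\omega):=\log J(1,\omega)+\log v(\omega)-\log v(\omega\cdot1)\ge0 .$$
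Summing along the orbit gives
$$\frac1n\sum_{i=0}^{n-1}\delta(\omega i)=\frac{\log J(n,\omega)+\log v(\omega)-\log v(\omega n)}{n}.$$

Since $F_\omega\subset Z_\omega$, we have $\log J(n,\omega)=o(n)$. By Poincaré recurrence, almost surely $v(\omega n)\ge v(\omega)/2$ for infinitely many $n$. So these averages have lower limit $0$ almost everywhere. Birkhoff's theorem for the time-one map, applied to $\min(\delta,1)$, gives $\delta=0$ almost everywhere.

Nested convex bodies of equal volume coincide. Thus, for almost every $\omega$ and all $i\in\mathbb Z$, the map $U(i,\omega)$ is an isometry from $(F_\omega,\nu_\omega)$ onto $(F_{\omega i},\nu_{\omega i})$. For $y\in F_\omega$, the monotone function (2) is therefore constant. Its limits at $-\infty$ and $+\infty$ are the two sides of the first equality. Reversing time gives the second equality. ∎

## 4. Proofs of Theorem A and Corollary B

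Fix $\omega$. For $x\ne0$ put
$$r_x(t)=|\varphi(t,\omega,x)|,\qquad \xi_x(t)=\frac{U(t,\omega)x}{|U(t,\omega)x|},\qquad g_x(t)=\langle A(\omega t)\xi_x(t),\xi_x(t)\rangle .$$
The nonlinearity is radial, so $\varphi(t,\omega,x)=r_x(t)\xi_x(t)$ and
$$r_x(t)=|U(t,\omega)x|\exp\Big(-\int_0^tk(r_x(s))\,ds\Big),\qquad (\log r_x)'=g_x-k(r_x). \tag{3}$$

For nonzero $x,y$ put $\Delta=|\log(r_x/r_y)|$ and $h=2\|A\|_\infty|\xi_x-\xi_y|$. Then $|g_x-g_y|\le h$. Convexity gives $k(a)-k(b)\ge(1-b/a)k(a)$ for $0<b\le a$. Since $k$ is nondecreasing, the locally Lipschitz function $\Delta$ satisfies
$$\Delta'\le h-(1-e^{-\Delta})\,k(r_x)\quad\text{for almost every }t\ge0. \tag{4}$$

**Proof of (a).** We already know that $K_\omega\subset\mathcal A_\omega\cap Z_\omega$. Conversely, let $0\ne y\in\mathcal A_\omega\cap V_\omega$. By (3),
$$|U(t,\omega)y|\le r_y(t)\qquad(t\le0),$$
and $r_y$ is bounded. Hence $y$ has no component with negative exponent, so $y\in Z_\omega$. Lemma 2 gives
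$$\limsup_{t\to-\infty}|U(t,\omega)y|=N_\omega(y)>0.$$

Since $r_y$ is bounded, (3) now forces $\int_{-\infty}^0k(r_y)<\infty$. The integrand is uniformly continuous, because $r_y$ and $r_y'$ are bounded. It therefore tends to $0$ at $-\infty$, which means that $\limsup_{t\to-\infty}r_y(t)\le\rho$. Thus $N_\omega(y)\le\rho$, that is, $y\in K_\omega$.

For $x,y\in K_\omega$, the difference of the solutions is $U(t,\omega)(x-y)$. Lemma 2 gives the formula in (a).

**Proof of (b).** Take the splitting from Lemma 1. Points of $K_\omega$ whose difference lies in $W$ are proximal. By (a), they are not asymptotic unless they are equal. So the slices are scrambled.

Now let $x,y\in K_\omega$ be proximal, and write $x-y=w+z$ with $w\in W$ and $z\in D$. For all $t$,
$$c|z|\le|U(t,\omega)z|\le|U(t,\omega)(x-y)|+N_\omega(w).$$
Taking the lower limit gives $c|z|\le N_\omega(w)\le C|w|$, where $C$ depends only on $\omega$. This is the Lipschitz graph property.

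**Proof of (c).** We may assume $p\ge1$. Let $\mu_\omega$ be normalized $p$-dimensional volume on $K_\omega$. Since $U(t,\omega)$ maps $K_\omega$ linearly and bijectively onto $K_{\omega t}$, the probability measure $\mu=\int\mu_\omega\,dm$ on $\mathcal K$ is invariant.

For rational $\eta>0$, let $O_\eta=\{(\omega,v)\in\mathcal K:|v|<\eta\}$. By Birkhoff's theorem, almost every orbit visits $O_\eta$ with a well-defined frequency, and this frequency is positive at almost every point of $O_\eta$. An orbit that meets the open set $O_\eta$ does so at a rational time. So $\mu$-almost every point is *good*: its orbit visits with positive frequency each $O_\eta$ that it meets. For almost every $\omega$, the good points are dense in $K_\omega$.

Let $x,y\in K_\omega$ be a Li–Yorke pair and put $v=(x-y)/2\in K_\omega$. Choose a rational $\eta<\varepsilon/3$ and a good point $v'$ with $N_\omega(v-v')<\eta/2$. By proximality, the orbit of $v'$ meets $O_\eta$, and hence visits it with positive frequency. At those times $|U(t,\omega)(x-y)|<3\eta$. This proves the first assertion.

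For the second, let $b(\omega)=\min\{|z|:N_\omega(z)=1\}$. This is a positive Borel function, since $\rho\,b(\omega)$ is the inradius of $K_\omega$ in $E_\omega$. We have
$$|U(t,\omega)(x-y)|\ge b(\omega t)\,N_\omega(x-y).$$
Apply Birkhoff's theorem to the sets $\{b<1/j\}$, $j\in\mathbb N$. If $\varepsilon<N_\omega(x-y)/j$, the upper density in question is at most $m\{b<1/j\}$. This tends to $0$ as $j\to\infty$.

**Proof of (d).** For $x\notin V_\omega$, consider its nonzero Oseledets component with the largest exponent. That component lies in one of $2u$ open half-lines. This divides $\mathbb R^d\setminus V_\omega$ into $2u$ classes. We show that two points $x,y$ of the same class are asymptotic.

The leading components dominate the others exponentially, so $|\xi_x-\xi_y|\to0$ exponentially. Thus $h$ is integrable on $[0,\infty)$. Also $|U(t,\omega)x|\to\infty$ while $r_x$ is bounded, so (3) gives $\int_0^\infty k(r_x)=\infty$.

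By (4), $\Delta(t)-\int_0^th$ is nonincreasing, so $\Delta$ has a finite limit. If the limit were positive, integrating (4) would give $\Delta\to-\infty$. Hence $\Delta\to0$. The radii are bounded, so $x$ and $y$ are asymptotic.

Together with (a), this shows that a scrambled subset of $\mathcal A_\omega$ has at most $2u$ points outside $K_\omega$. By (b), its part in $K_\omega$ has Hausdorff dimension at most $p-q$, and has at most one point if $p=q$. The scrambled convex body $K_\omega\cap W$ has dimension exactly $p-q$. ∎

**Proof of Corollary B.** Here $V_\omega=\mathbb R^d$, so $\mathcal A_\omega=K_\omega$ on a set of full measure. This set is dense, by minimality. The two upper semicontinuous maps therefore agree at their common continuity points, which form a residual set.

At these points Lemma 1 gives $\dim E_\omega=q$ and $E_\omega=D$. This proves the statement on dimensions and item 3. Since $K_\omega\subset\mathcal A_\omega$ for every $\omega$, it also shows that (H3) is equivalent to $q=0$. Item 1 now follows from Theorem A(b).

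Finally, (H2) means $p=d$, by Fubini's theorem. The existence of an unbounded solution means $q<d$. So item 2 follows from Theorem A(d). ∎

## 5. Planar cocycles and the proof of Theorem D

Let $d=2$. Call $G$ *bounded* if $\sup_{t,\omega}\|G(t,\omega)\|<\infty$. Call it *transient* if $\|G(t,\omega)\|\to\infty$ as $t\to+\infty$ for almost every $\omega$.

Exactly one of three cases occurs: $G$ is bounded, is transient, or oscillates. To see this, suppose that $\|G(t,\omega)\|\le C$ for one $\omega$ and all $t\ge0$. Since $\|g^{-1}\|=\|g\|$ in $SL(2,\mathbb R)$, we get $\|G(t,\omega s)\|\le C^2$ for $s,t\ge0$. Minimality and inversion show that $G$ is bounded. So if $G$ is not bounded, the upper limit of $\|G(t,\omega)\|$ is infinite for every $\omega$. The set where the lower limit is infinite is invariant, and has measure $0$ or $1$.

The main point is to understand the transient case. For nonzero exponents the next proposition follows from Oseledets' theorem, but we need it for zero exponents as well. The counting argument is inspired by Burton–Keane [BK] and Adams [Ad]. It uses the linear bound on the area of hyperbolic convex hulls; compare [BE].

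**Proposition 3.** *If $G$ is transient, then for almost every $\omega$ the matrix*
$$z_\omega(t)=\frac{G(t,\omega)^{\mathsf T}G(t,\omega)}{\operatorname{tr}\big(G(t,\omega)^{\mathsf T}G(t,\omega)\big)}$$
*converges to a rank-one orthogonal projection as $t\to+\infty$.*

*Proof.* *Step 1: geometry.* The positive definite symmetric $2\times2$ matrices of trace $1$ form an open Euclidean disc $\mathbb D$ with centre $o=I/2$. Its boundary consists of the rank-one orthogonal projections. Regard $\mathbb D$ as the Klein model of the hyperbolic plane, so that hyperbolic and Euclidean convex hulls agree.

For $g\in SL(2,\mathbb R)$, the map $g^*Q=g^{\mathsf T}Qg/\operatorname{tr}(g^{\mathsf T}Qg)$ is a projective homeomorphism of $\overline{\mathbb D}$ and a hyperbolic isometry of $\mathbb D$. We have $\operatorname{dist}(o,g^*o)=2\log\|g\|$ and
$$z_\omega(t+s)=G(t,\omega)^*z_{\omega t}(s). \tag{5}$$

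Let $B(z)$ be the closed hyperbolic unit ball about $z$, and let $a>0$ be its hyperbolic area. Its Euclidean diameter tends to $0$ as $z\to\partial\mathbb D$. A convex polygon with $j$ vertices has hyperbolic area at most $\pi j$.

We work on the invariant full-measure set where $\|G(t,\omega)\|\to\infty$. Let $\Lambda_\omega\subset\partial\mathbb D$ be the set of limit points of $z_\omega(t)$ as $t\to+\infty$. It is nonempty, compact and connected, and it depends on $\omega$ in a Borel way. By (5), $\Lambda_\omega=G(t,\omega)^*\Lambda_{\omega t}$. The path moves a bounded hyperbolic distance in unit time, so $\Lambda_\omega$ is also the limit set of the sequence $z_\omega(n)$, $n\in\mathbb N$.

Suppose that the proposition fails. By ergodicity, $\Lambda_\omega$ is then almost surely a nondegenerate arc or the whole circle.

*Step 2: points surrounded by later points.* Let $C_\omega$ be the interior of $\operatorname{conv}\Lambda_\omega$. It is either $\mathbb D$ or the part of $\mathbb D$ on one side of a chord. Put
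$$Y=\{\omega:B(o)\subset C_\omega\},\qquad \Gamma_\omega(\ell)=\{z_\omega(n):1\le n\le\ell,\ \omega n\in Y\}.$$
By (5), $\omega n\in Y$ if and only if $B(z_\omega(n))\subset C_\omega$.

If $z_\omega(n_i)$ converges to an interior point of the arc $\Lambda_\omega$, it follows that $\omega n_i\in Y$ for large $i$. Hence $m(Y)>0$, and the closure of $\bigcup_\ell\Gamma_\omega(\ell)$ contains $\Lambda_\omega$.

For $\omega\in Y$, the compact set $B(o)$ lies in the interior of a polygon with vertices in $\Lambda_\omega$. Moving the vertices slightly, we find a finite $\ell$ with $B(o)\subset\operatorname{conv}\Gamma_\omega(\ell)$. Let $L(\omega)$ be the least such $\ell$; it is a measurable function on $Y$. By (5), for $n\ge1$,
$$\omega n\in Y,\quad n+L(\omega n)\le\ell\quad\Longrightarrow\quad B(z_\omega(n))\subset\operatorname{conv}\Gamma_\omega(\ell). \tag{6}$$

*Step 3: the hull has few vertices.* A point $z_\omega(n)$ as in (6) is not a vertex of $\operatorname{conv}\Gamma_\omega(\ell)$. So the number of vertices is at most
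$$e_\ell(\omega)=\#\{1\le n\le\ell:\ \omega n\in Y,\ L(\omega n)>\ell-n\}.$$
Since $m$ is invariant and $L$ is finite,
$$\int e_\ell\,dm=\sum_{j=0}^{\ell-1}m\big(Y\cap\{L>j\}\big)=o(\ell).$$

*Step 4: the hull has large area.* By transience, there is an integer $M$ such that
$$Y_M=\{\omega\in Y:\ L(\omega)\le M,\ \operatorname{dist}(o,z_\omega(n))>2\text{ for all }n\ge M\}$$
has positive measure. Take $\ell=(J+1)M$ with $J\in\mathbb N$. Consider the balls $B(z_\omega(jM))$ for which $1\le j\le J$ and $\omega\cdot(jM)\in Y_M$. They are disjoint by (5), and they lie in $\operatorname{conv}\Gamma_\omega(\ell)$ by (6). Their total area is therefore at most $\pi e_\ell(\omega)$. Integrating gives
$$a\,J\,m(Y_M)\le\pi\int e_{(J+1)M}\,dm=o(J),$$
a contradiction. ∎

We now describe the dynamics of the directions $\xi_x(t)$ on the unit circle. The cocycles $U$ and $G$ induce the same directions.

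**Lemma 4.**

1. *If $G$ is bounded, no two distinct directions are proximal.*
2. *If $G$ is transient, then for almost every $\omega$ there is a unit vector $\zeta$ such that $\xi_x(t)-\operatorname{sgn}\langle x,\zeta\rangle\,\xi_\zeta(t)\to0$ whenever $\langle x,\zeta\rangle\ne0$.*
3. *If $G$ oscillates, then for almost every $\omega$ no two distinct directions are asymptotic, and the directions in some open half-circle are pairwise proximal.*

*The negative assertions in items 1 and 3 also hold for distinct lines in $\mathbb P^1$.*

*Proof.* A bounded subset of $SL(2,\mathbb R)$ acts by uniformly bi-Lipschitz maps on the circle and on $\mathbb P^1$. This proves item 1. Applied along a sequence of times tending to $+\infty$ on which $G$ is bounded, it also proves the first assertion of item 3.

For the second assertion of item 3, choose $t_n\to+\infty$ such that $\|G(t_n,\omega)\|\to\infty$ and $G(t_n,\omega)/\|G(t_n,\omega)\|$ converges. The limit has norm $1$ and determinant $0$, so it is $x\mapsto\langle x,\zeta\rangle\zeta'$ for unit vectors $\zeta,\zeta'$. Then $\xi_x(t_n)\to\zeta'$ whenever $\langle x,\zeta\rangle>0$.

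For item 2, Proposition 3 gives $z_\omega(t)\to\zeta\zeta^{\mathsf T}$ for a unit vector $\zeta$. Let $H_t$ be $G(t,\omega)$ divided by its Hilbert–Schmidt norm, so that $H_t^{\mathsf T}H_t=z_\omega(t)$. Then $|H_t\zeta|\to1$ and $H_t\zeta^\perp\to0$. Hence $H_tx-\langle x,\zeta\rangle H_t\zeta\to0$, and the claim follows. ∎

**Proof of Theorem D.** If $G$ is bounded, no fibre contains a Li–Yorke pair. If $G$ is transient, then in almost every fibre all lines except $\zeta^\perp$ are mutually asymptotic, so a scrambled set has at most two points. If $G$ oscillates, the half-circle in Lemma 4(3) projects onto a scrambled set that omits exactly one point of $\mathbb P^1$. ∎

## 6. Proof of Theorem C

Suppose first that the two exponents are distinct or are both nonpositive. Then (II) fails, because $\Sigma_A$ contains the exponents. Theorem A(b) and (d), with $u\le2$, give all the assertions.

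Now suppose that both exponents equal $\gamma>0$. Then $p=q=0$, so (I) fails. By unique ergodicity, $\Sigma_A=\{\gamma\}$ and the linear flow is uniformly expanding [NO, Theorem 2.8 and Remark 2.10]. That is, there are $c\in(0,1]$ and $\alpha>0$ with
$$|U(t,\omega)x|\ge ce^{\alpha t}|x|\qquad(t\ge0,\ \omega\in\Omega,\ x\in\mathbb R^2). \tag{7}$$

If $|x|\le c\rho$, then (7) gives $|U(t,\omega)x|\le\rho$ for $t\le0$. So $\mathcal A_\omega$ contains the disc of radius $c\rho$.

Equation (1) is linear while $r_x\le\rho$. Applying (7) from the beginning of any such time interval gives
$$r_x(t)\ge c\min(\rho,|x|)\qquad(t\ge0).$$
In particular, the origin is proximal to no other point.

**Claim.** *Two nonzero points $x,y$ over $\omega$ are proximal if and only if their directions are. The same holds with "asymptotic" in place of "proximal".*

The radii are bounded above and bounded away from zero. This proves both "only if" statements. Together with (3) and (7), it also gives a constant $C$ such that
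$$\Delta(s)\le C,\qquad \int_s^{s+T}k(r_x)\ge\alpha T-C\qquad(s,T\ge0).$$

Given $\varepsilon>0$, choose $T$ with $(1-e^{-\varepsilon})(\alpha T-C)>C+\varepsilon$. The flow of directions is uniformly continuous for bounded times. So there is $\eta>0$ such that, for every $s\ge0$, the inequality $|\xi_x(s)-\xi_y(s)|\le\eta$ implies
$$|\xi_x(s+T)-\xi_y(s+T)|\le\varepsilon,\qquad\int_s^{s+T}h\le\varepsilon .$$

Take such an $s$. If $\Delta>\varepsilon$ throughout $[s,s+T]$, then (4) gives
$$\Delta(s+T)\le C+\varepsilon-(1-e^{-\varepsilon})(\alpha T-C)<0,$$
which is impossible. So $\Delta\le\varepsilon$ somewhere in that interval, and (4) yields $\Delta(s+T)\le2\varepsilon$.

Thus, whenever the directions are $\eta$-close at time $s$, the solutions are within a fixed multiple of $\varepsilon$ at time $s+T$. This proves both "if" statements, and the Claim.

Now apply Lemma 4.

- If $G$ is bounded, no fibre contains a Li–Yorke pair.
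- If $G$ is transient, then for almost every $\omega$ the set $\mathbb R^2\setminus\{0\}$ is a union of four sets of mutually asymptotic points: two open half-planes and two rays. A scrambled set has at most four points.
- If $G$ oscillates, then for almost every $\omega$ an open half-circle of radius $c\rho$ is a scrambled subset of $\mathcal A_\omega$. ∎

## 7. The improvements are strict

Let the base be uniquely ergodic and nonperiodic. There is a continuous function $e$ with zero mean whose primitive $t\mapsto\int_0^te(\omega s)\,ds$ has two properties:

- it is bounded above and unbounded below for almost every $\omega$;
- it is unbounded above and below for a residual set of $\omega$.

Existence in this generality is due to Campos, Obaya and Tarallo; see [NO, Proposition 6.4 and the discussion after Corollary 6.9].

For any integers $0\le q\le p\le d$, the matrix
$$A=\operatorname{diag}(0\cdot I_q,\ e\,I_{p-q},\ -e\,I_{d-p})$$
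has $\Sigma_A=\{0\}$ and has exactly these invariants $p$ and $q$. So every case of the dimension formula occurs. In the plane, all of the following are chaotic in measure.

| $A$ | $(p,q)$ | Hypothesis that fails |
|---|---|---|
| $\operatorname{diag}(e,1)$ or $\operatorname{diag}(e,-1)$ | $(1,0)$ | (H1) |
| $\operatorname{diag}(e,-e)$ | $(1,0)$ | (H2) |
| $\operatorname{diag}(0,e)$ | $(2,1)$ | (H3) |

In the last example almost every fibre has positive area, yet the largest dimension of its scrambled subsets is exactly $1$.

**Theorem D contains [NO, Theorem 3.4].** Suppose that the projective flow has an absolutely continuous invariant probability measure. Its relative product with itself over $\Omega$ is invariant and gives no mass to the diagonal. By Poincaré recurrence, almost every pair is not asymptotic. Since the conditional measures have no atoms, Lemma 4(2) excludes transience. So $G$ oscillates as soon as it is unbounded.

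**The inclusion is strict.** Take a nonperiodic almost periodic base. Let $f$ be continuous with zero mean and with no measurable primitive along the flow; such functions are residual among those of zero mean [Jo]. For $A=\gamma I+\operatorname{diag}(f,-f)$ we have
$$\log\|G(t,\omega)\|=\Big|\int_0^tf(\omega s)\,ds\Big|.$$
This is unbounded, since a bounded primitive over a minimal flow would give a continuous one (Gottschalk–Hedlund). Its lower limit is almost surely finite, by Atkinson's recurrence theorem for real cocycles of zero mean [At]. So $G$ oscillates, and the projective flow is chaotic in measure.

In the coordinate $\log|y_1/y_2|$, the projective flow is translation by $2\int_0^tf(\omega s)\,ds$. If it had an absolutely continuous invariant probability measure, the smallest medians of the conditional measures would give a measurable primitive of $2f$. Hence no such measure exists. For $\gamma>0$, this example also realizes case (II) of Theorem C.

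## References

- [Ad] S. Adams, *Trees and amenable equivalence relations*, Ergodic Theory Dynam. Systems 10 (1990).
- [Ar] L. Arnold, *Random Dynamical Systems*, Springer, 1998.
- [At] G. Atkinson, *Recurrence of co-cycles and random walks*, J. London Math. Soc. 13 (1976).
- [BE] I. Benjamini, R. Eldan, *Convex hulls in the hyperbolic space*, Geom. Dedicata 160 (2012).
- [BK] R. Burton, M. Keane, *Density and uniqueness in percolation*, Comm. Math. Phys. 121 (1989).
- [CLO] T. Caraballo, J. A. Langa, R. Obaya, *Pullback, forward and chaotic dynamics in 1D non-autonomous linear-dissipative equations*, Nonlinearity 30 (2017).
- [CLOS] T. Caraballo, J. A. Langa, R. Obaya, A. M. Sanz, *Global and cocycle attractors for non-autonomous reaction-diffusion equations. The case of null upper Lyapunov exponent*, arXiv:1712.05194.
- [CNO] J. Campos, C. Núñez, R. Obaya, *Uniform stability and chaotic dynamics in nonhomogeneous linear dissipative scalar ordinary differential equations*, arXiv:2212.04303.
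- [CT] J. Campos, M. Tarallo, *Almost automorphic linear dynamics by Favard theory*, J. Differential Equations 256 (2014).
- [Fo] M. K. Fort, *Points of continuity of semi-continuous functions*, Publ. Math. Debrecen 2 (1951).
- [Jo] R. Johnson, *Almost-periodic functions with unbounded integral*, Pacific J. Math. 87 (1980).
- [LOS] J. A. Langa, R. Obaya, A. M. Sanz, *Forwards attraction properties in scalar non-autonomous linear-dissipative parabolic PDEs. The case of null upper Lyapunov exponent*, arXiv:1909.07657.
- [NO] C. Núñez, R. Obaya, *Li-Yorke chaos in nonautonomous Hopf bifurcation patterns – I*, arXiv:1905.04904.
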